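\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathcal D}
\newcommand{\Ptwo}{\mathcal P_2(\R^d)}
\newcommand{\dd}{\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of Kramers' law for diffusions\\ with repulsive interactions and memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudru de Raynal, Duong, Monmarch\'e, Toma\v sevi\'c and Tugaut showed that a contractive McKean-Vlasov diffusion, with possibly degenerate noise, memory and repulsive interaction, obeys the same Kramers' law as the linear diffusion obtained by freezing the interaction at a Dirac mass. We give a short proof of their theorem. A single deterministic function bounds the second moment of the process and, almost surely, its squared distance to the linear diffusion. An elementary argument shows that this function vanishes for large times and small noise. The proof uses no invariant measure, no convergence to equilibrium and no comparison with the noiseless non-linear dynamics. It also removes the Lipschitz assumption made on the drift near the domain.
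\end{abstract}

\section{Introduction and main result}

\subsection{Motivations}

A diffusion with small noise $\sigma$ needs a time of order $e^{2H/\sigma^2}$ to leave a neighborhood of a stable point. This slows down sampling algorithms, and a common remedy is to push the process away from the regions that its law already occupies. The dynamics is then non-linear, and it may depend on its past. The classical Freidlin-Wentzell estimates, which concern time-homogeneous Markov processes, no longer apply directly.

Chaudru de Raynal, Duong, Monmarch\'e, Toma\v sevi\'c and Tugaut \cite{CDMTT} identified the exponent $H$ for such dynamics under a contraction condition, and showed that repulsion can lower it. Their proof goes through the ergodic theory of the non-linear process. The purpose of this note is to obtain the same theorem directly from It\^o's formula.

\subsection{Framework and strategy}

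Let $\Ptwo$ be the space of probability measures on $\R^d$ with finite second moment, endowed with the Wasserstein distance $\W_2$. The data are a $d\times d$ matrix $M$, which may be singular, two maps $a:\R^d\to\R^d$ and $b:\R^d\times\Ptwo\to\R^d$, an initial law $m_0\in\Ptwo$ and, for each $t\ge0$, a probability measure $R(t,\cdot)$ on $[0,t]$. With $F(z,\mu)=a(z)+b(z,\mu)$ and $B$ a standard Brownian motion, the equation under study is
\begin{equation}\label{eq:X}
\dd X_t^\sigma=F(X_t^\sigma,\mu_t^\sigma)\,\dd t+\sigma M\dd B_t\,,\qquad
\mu_t^\sigma=\int_{[0,t]}\mathcal L(X_s^\sigma)\,R(t,\dd s)\,,\qquad X_0^\sigma\sim m_0\,.
\end{equation}
The choice $R(t,\cdot)=\delta_t$ gives the usual McKean-Vlasov equation. By a solution we mean, as usual, a continuous adapted process satisfying \eqref{eq:X} whose second moment is bounded on bounded time intervals.

Given a point $\lambda$ with $F(\lambda,\delta_\lambda)=0$, we compare $X^\sigma$ with the linear diffusion driven by the same Brownian motion,
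\begin{equation}\label{eq:lin}
\dd\tilde X_t^\sigma=F(\tilde X_t^\sigma,\delta_\lambda)\,\dd t+\sigma M\dd B_t\,,\qquad \tilde X_0^\sigma=\lambda\,.
\end{equation}
The first exit-times of $X^\sigma$ and $\tilde X^\sigma$ from an open set $\mathcal O$ are denoted by $\tau_\sigma(\mathcal O)$ and $\tilde\tau_\sigma(\mathcal O)$.

The strategy rests on the following observation. The constant path $\lambda$ solves \eqref{eq:lin} without noise, so one computation compares $X^\sigma$ both with $\tilde X^\sigma$ and with $\lambda$, and yields the same deterministic bound $h_\sigma(t)$ in the two cases. The comparison with $\lambda$ gives a closed inequality for $h_\sigma$ and also rules out early exits. The comparison with $\tilde X^\sigma$ then transfers Kramers' law.

\subsection{Assumptions and main results}

The conditions \textbf{(A)} on the coefficients are those of \cite{CDMTT}.
\begin{itemize}
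\item[\textbf{(A1)}] The map $a$ is locally Lipschitz and the map $b$ is Lipschitz.
\item[\textbf{(A2)}] For some $\rho>\kappa\ge0$, all $z,y\in\R^d$ and all $\mu,\nu\in\Ptwo$,
\[(z-y)\cdot\big(F(z,\mu)-F(y,\nu)\big)\ \le\ -\rho|z-y|^2+\kappa\W_2^2(\mu,\nu)\,.\]
\item[\textbf{(A3)}] The map $t\mapsto\int f(s)R(t,\dd s)$ is measurable for every continuous $f$, and $R(t,[0,T])\to0$ as $t\to\infty$ for every $T\ge0$.
\end{itemize}
By a monotone class argument, the measurability in (A3) extends to locally bounded Borel functions~$f$. The next statement says that the objects introduced above exist.

\begin{prop}\label{prop:wp}
Under {\rm\textbf{(A)}}, exactly one $\lambda\in\R^d$ satisfies $F(\lambda,\delta_\lambda)=0$. Equation \eqref{eq:lin} has a unique strong solution, and \eqref{eq:X} has a solution, which is unique in law.
\end{prop}

It remains to describe the domain and the behavior of the linear process.
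\begin{itemize}
\item[\textbf{(D)}] The set $\D\subsetneq\R^d$ is open. The law $m_0$ does not depend on $\sigma$, and its support is a compact subset of a ball centered at $\lambda$ and contained in $\D$.
\item[\textbf{(K)}] For every small enough $\xi>0$ there are open sets $\D_{i,\xi}\subset\D\subset\D_{e,\xi}$ such that
\begin{equation}\label{eq:sep}
\dd(z,\D^c)>\xi\ \text{ for } z\in\partial\D_{i,\xi}\,,\qquad \dd(z,\D)>\xi\ \text{ for } z\in\partial\D_{e,\xi}\,,
\end{equation}
and numbers $H_{i,\xi},H_{e,\xi}>0$ such that, for $u\in\{i,e\}$ and all $\delta>0$,
\[\PP\Big(e^{2(H_{u,\xi}-\delta)/\sigma^2}\le\tilde\tau_\sigma(\D_{u,\xi})\le e^{2(H_{u,\xi}+\delta)/\sigma^2}\Big)\underset{\sigma\to0}\longrightarrow1\,.\]
Both $H_{i,\xi}$ and $H_{e,\xi}$ tend to the same limit $H$ as $\xi\to0$.
\end{itemize}

\begin{thm}\label{th:main}
Assume {\rm\textbf{(A)}}, {\rm\textbf{(D)}} and {\rm\textbf{(K)}}. Then, for every $\delta>0$,
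\[\PP\Big(e^{2(H-\delta)/\sigma^2}\le\tau_\sigma(\D)\le e^{2(H+\delta)/\sigma^2}\Big)\underset{\sigma\to0}\longrightarrow1\,.\]
\end{thm}

This is \cite[Theorem 1.3]{CDMTT}, with fewer hypotheses. That paper also requires $a$ to be Lipschitz on $\{z:\dd(z,\D)\le1\}$, and the boundaries of $\D_{i,\xi}$ and $\D_{e,\xi}$ to approach $\D^c$ and $\D$ as $\xi\to0$. Neither condition is used here.

\paragraph{Related works} Kramers' law for self-stabilizing diffusions is due to Herrmann, Imkeller and Peithmann \cite{HIP}. Tugaut gave two other proofs, through particle systems \cite{EJP} and through a parallel coupling with the frozen diffusion \cite{ECP}. We borrow from \cite{EJP,ECP,CDMTT} this coupling and the use of an inner and an outer domain. A direct estimate of the second moment about the stable point also appears in \cite{ECP}, for convex interactions without memory. The differential inequalities behind Lemma~\ref{lem:coupling} are those of \cite[Proposition 2.1]{CDMTT}. Lemma~\ref{lem:decay} is an inequality of Halanay type \cite{Halanay,WYW}, and the upper-limit argument that proves it is a familiar one for delay equations. It replaces the inductive construction of \cite[Lemma 2.4]{CDMTT}, which is also used in the recent work \cite{LeMeur}.

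Later results remove convexity assumptions in the reversible case \cite{AT}, extend the Freidlin-Wentzell method to time-inhomogeneous diffusions in bounded domains \cite{AV}, or treat collision times \cite{JT}. They assume non-degenerate noise and do not contain Theorem~\ref{th:main}. We know of no proof in this generality other than that of \cite{CDMTT}.

\paragraph{Organization of the paper} Section~\ref{sec:discussion} compares the two proofs. Section~\ref{sec:proofs} contains all the arguments, and Section~\ref{sec:example} treats a model for which the extra Lipschitz condition fails.

\subsection{Discussion}\label{sec:discussion}

With the numbering of its arXiv version, the proof in \cite{CDMTT} has three parts besides the coupling inequality and the final comparison of exit-times.
\begin{enumerate}
\item The law $\mu_t^\sigma$ is shown to approach $\delta_\lambda$. This takes a Gr\"onwall lemma with memory, a Wasserstein contraction between any two solutions, the construction of the invariant measure and its small-noise limit (Lemmas 2.3 and 2.4, Proposition 2.6, Corollary 2.7, Proposition 2.8).
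\item Early exits are excluded by comparing $X^\sigma$ with the noiseless non-linear process and confining the latter to $\D$ (Proposition 2.9, Lemma 2.10). The extra Lipschitz condition enters here.
\item The two processes are shown to be close in probability at a large time $T$, and the coupling inequality is applied from $T$ onwards (Section 2.5).
\end{enumerate}
Here the first part reduces to the scalar Lemma~\ref{lem:decay}. The second is one application of Doob's inequality to a martingale that has already been computed. The third disappears, because the coupling bound holds almost surely from time $0$. Of course, we do not recover the convergence to equilibrium proved in \cite{CDMTT}, which has its own interest.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:wp} proves Proposition~\ref{prop:wp} by standard means. It is included for completeness, and none of its estimates is used afterwards. The proof of Theorem~\ref{th:main} consists of the coupling bound of Section~\ref{sec:coupling}, the decay of this bound in Section~\ref{sec:decay}, and the conclusion in Section~\ref{sec:final}.

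\subsection{Existence of the process}\label{sec:wp}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
The continuous field $G(z)=F(z,\delta_z)$ satisfies
\[(z-y)\cdot(G(z)-G(y))\le-(\rho-\kappa)|z-y|^2\,.\]
Thus it has at most one zero. It points inwards on large spheres, so it has a zero $\lambda$ by Brouwer's theorem.

We use the following special case of \cite[Theorem 3.1.1]{PR}. Let $f:[0,T]\times\R^d\to\R^d$ be Borel, locally bounded and locally Lipschitz in $x$ uniformly in $t$, with $(x-\lambda)\cdot f(t,x)$ bounded from above. Then, for a square-integrable initial condition, $\dd Y_t=f(t,Y_t)\dd t+\sigma M\dd B_t$ has a pathwise unique strong solution, whose second moment is bounded on $[0,T]$. By (A1) and (A2), this applies to $f(t,x)=F(x,\nu_t)$ for any bounded Borel map $\nu:[0,T]\to\Ptwo$, and in particular to \eqref{eq:lin}.

For \eqref{eq:X} we use a fixed point, as in \cite{CDMTT}. The bounded Borel maps $m:[0,T]\to\Ptwo$ form a complete space for $\varrho(m,m')=\sup_t\W_2(m_t,m'_t)$. Given $m$, let $\nu^m_t=\int m_sR(t,\dd s)$, and let $Y^m$ solve the equation with drift $F(\cdot,\nu_t^m)$, where $Y_0\sim m_0$ and $B$ are fixed. Since $\W_2^2$ is jointly convex under mixtures \cite[Theorem 4.8]{Villani}, we have $\W_2(\nu^m_t,\nu^{m'}_t)\le\varrho(m,m')$. So (A2) gives, for almost every $t$,
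\[\partial_t|Y^m_t-Y^{m'}_t|^2\le-2\rho|Y^m_t-Y^{m'}_t|^2+2\kappa\varrho(m,m')^2\,,\]
whence $|Y_t^m-Y_t^{m'}|^2\le\frac\kappa\rho\varrho(m,m')^2$. Therefore $m\mapsto(\mathcal L(Y_t^m))_{t\le T}$ is a contraction. Its fixed point provides a solution of \eqref{eq:X} on $[0,T]$. Conversely, the marginals of any solution form a fixed point, so uniqueness in law follows from the Yamada-Watanabe theorem for the equation of $Y^m$. Finally, $T$ is arbitrary.
\end{proof}

\subsection{Parallel coupling}\label{sec:coupling}

From now on, assume \textbf{(A)} and \textbf{(D)}. Let $r_*=\dd(\lambda,\D^c)$. By \textbf{(D)} there is $r\in(0,r_*)$ such that $|X_0^\sigma-\lambda|\le r$ almost surely. Put $c=\operatorname{tr}(MM^{\mathsf T})$, and consider only $\sigma>0$ so small that
\begin{equation}\label{eq:small}
c\sigma^2\le2(\rho-\kappa)r^2\,.
\end{equation}
There is only one way to couple a measure with a Dirac mass, so
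\begin{equation}\label{eq:w}
w_\sigma(t):=\W_2^2(\mu_t^\sigma,\delta_\lambda)=\int_{[0,t]}\E|X_s^\sigma-\lambda|^2\,R(t,\dd s)\,.
\end{equation}
This function is measurable and locally bounded. Define
\begin{align*}
h_\sigma(t)&=r^2e^{-2\rho t}+\int_0^te^{-2\rho(t-s)}\big(2\kappa w_\sigma(s)+c\sigma^2\big)\dd s\,,\\
N_t^\sigma&=2\sigma\int_0^te^{2\rho s}(X_s^\sigma-\lambda)\cdot M\dd B_s\,.
\end{align*}
The function $h_\sigma$ is deterministic and continuous. The process $N^\sigma$ is a centered square-integrable martingale, because $X^\sigma$ has locally bounded second moments.

\begin{lem}\label{lem:coupling}
Almost surely, for all $t\ge0$,
\begin{align}
|X_t^\sigma-\tilde X_t^\sigma|^2&\le h_\sigma(t)\,,\label{eq:gap}\\
|X_t^\sigma-\lambda|^2&\le h_\sigma(t)+e^{-2\rho t}N_t^\sigma\,.\label{eq:center}
\end{align}
In particular, $\E|X_t^\sigma-\lambda|^2\le h_\sigma(t)$.
\end{lem}

\begin{proof}
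For $\sigma'\in\{\sigma,0\}$ let $\Delta_t=X_t^\sigma-\tilde X_t^{\sigma'}$, and note that $\tilde X^0\equiv\lambda$. By It\^o's formula and (A2),
\[\dd\big(e^{2\rho t}|\Delta_t|^2\big)\ \le\ e^{2\rho t}\big(2\kappa w_\sigma(t)+c\sigma^2\big)\dd t+2(\sigma-\sigma')e^{2\rho t}\Delta_t\cdot M\dd B_t\,.\]
Integrate, using $|\Delta_0|\le r$. The choice $\sigma'=\sigma$ gives \eqref{eq:gap}, and $\sigma'=0$ gives \eqref{eq:center}.
\end{proof}

\subsection{Long-time and low noise behavior}\label{sec:decay}

\begin{lem}\label{lem:decay}
We have $h_\sigma(t)\le r^2$ for all $t\ge0$. Moreover, $h_\sigma(t)\to0$ as $(t,\sigma)\to(\infty,0)$.
\end{lem}

\begin{proof}
By \eqref{eq:w} and Lemma~\ref{lem:coupling},
\begin{equation}\label{eq:closed}
w_\sigma(t)\le\int_{[0,t]}h_\sigma(s)\,R(t,\dd s)\,.
\end{equation}
By the definition of $h_\sigma$, for $0\le u\le t$,
\begin{equation}\label{eq:convex}
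h_\sigma(t)\le e^{-2\rho(t-u)}h_\sigma(u)+\big(1-e^{-2\rho(t-u)}\big)\Big(\frac\kappa\rho\sup_{[u,t]}w_\sigma+\frac{c\sigma^2}{2\rho}\Big)\,.
\end{equation}

Let $t$ be a point where $h_\sigma$ attains its maximum over some interval $[0,T]$. If $t=0$, this maximum is $r^2$. If $t>0$, then $h_\sigma(0)\le h_\sigma(t)$ and, by \eqref{eq:closed}, $w_\sigma\le h_\sigma(t)$ on $[0,t]$. So \eqref{eq:convex} with $u=0$ gives $h_\sigma(t)\le\frac\kappa\rho h_\sigma(t)+\frac{c\sigma^2}{2\rho}$, and $h_\sigma(t)\le r^2$ by \eqref{eq:small}. This proves the first claim.

Now let $\ell\in[0,r^2]$ be the upper limit of $h_\sigma(t)$ as $(t,\sigma)\to(\infty,0)$, and let $\ell'>\ell$. There are $T,\eta>0$ such that $h_\sigma(s)\le\ell'$ whenever $s\ge T$ and $\sigma\le\eta$. For $\sigma\le\eta$, \eqref{eq:closed} gives $w_\sigma(s)\le\ell'+r^2R(s,[0,T])$ for all $s$. Then \eqref{eq:convex} with $u=t/2$ yields
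\[h_\sigma(t)\le r^2e^{-\rho t}+\frac\kappa\rho\Big(\ell'+r^2\sup_{s\ge t/2}R(s,[0,T])\Big)+\frac{c\sigma^2}{2\rho}\,.\]
By (A3), $\ell\le\frac\kappa\rho\ell'$. Letting $\ell'\downarrow\ell$ and using $\kappa<\rho$, we get $\ell=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:final}

Fix $\delta>0$, and take $\xi>0$ as in \textbf{(K)} with $|H_{u,\xi}-H|\le\delta/2$ for $u\in\{i,e\}$. Write $\tau=\tau_\sigma(\D)$ and $\tilde\tau_u=\tilde\tau_\sigma(\D_{u,\xi})$. By \eqref{eq:gap} and Lemma~\ref{lem:decay}, there is $T>0$ such that, for all small enough $\sigma$, almost surely,
\begin{equation}\label{eq:close}
|X_t^\sigma-\tilde X_t^\sigma|\le\xi\qquad\text{for all }t\ge T\,.
\end{equation}

\medskip\noindent\textbf{Step 1: there is no exit before $T$.}
If $\tau\le T$, then $|X_\tau^\sigma-\lambda|\ge r_*$, so \eqref{eq:center} and $h_\sigma\le r^2$ force $N_\tau^\sigma\ge r_*^2-r^2$. Doob's inequality, It\^o's isometry and the bound $\E|X_s^\sigma-\lambda|^2\le r^2$ give
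\[\PP(\tau\le T)\ \le\ \frac{\E\big[(N_T^\sigma)^2\big]}{(r_*^2-r^2)^2}\ \le\ \frac{4c\,r^2Te^{4\rho T}}{(r_*^2-r^2)^2}\,\sigma^2\ \underset{\sigma\to0}\longrightarrow\ 0\,.\]
Also $\PP(\tilde\tau_i\le T)\to0$ by \textbf{(K)}, since $H_{i,\xi}>0$.

\medskip\noindent\textbf{Step 2: the exit-times are ordered.}
Suppose that \eqref{eq:close} holds and that $\tau\wedge\tilde\tau_i>T$. We claim that $\tilde\tau_i\le\tau\le\tilde\tau_e$.

If $\tau<\tilde\tau_i$, the segment from $\tilde X_\tau^\sigma\in\D_{i,\xi}$ to $X_\tau^\sigma\notin\D$ meets $\partial\D_{i,\xi}$. By \eqref{eq:sep} its length exceeds $\xi$, which contradicts \eqref{eq:close}. If $\tilde\tau_e<\tau$, then at time $s=\tilde\tau_e\ge\tilde\tau_i>T$ we have $\tilde X_s^\sigma\in\partial\D_{e,\xi}$ and $X_s^\sigma\in\D$. Again \eqref{eq:sep} contradicts \eqref{eq:close}, and the claim follows.

\medskip
Combining the two steps with \textbf{(K)}, applied with $\delta/2$, we obtain that
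\[e^{2(H-\delta)/\sigma^2}\ \le\ \tilde\tau_i\ \le\ \tau\ \le\ \tilde\tau_e\ \le\ e^{2(H+\delta)/\sigma^2}\]
with probability tending to $1$ as $\sigma\to0$. \qed

\section{Application to a model with superlinear drift}\label{sec:example}

Theorem~\ref{th:main} covers all the applications given in \cite[Section 3]{CDMTT}. Here is a model that lies outside the hypotheses of that paper. Take $d=1$, $M=1$, any kernel $R$ satisfying (A3), and
\[a(x)=-x-x^3\,,\qquad b(x,\mu)=\alpha\Big(x-\int y\,\mu(\dd y)\Big)\,,\qquad\D=(-\infty,1)\,,\]
with $0\le\alpha<1/2$ and $m_0$ compactly supported in $(-1,1)$. The drift $a$ is not Lipschitz on $\D$.

\begin{prop}
For this model, the conclusion of Theorem~\ref{th:main} holds with $H=3/4-\alpha/2$.
\end{prop}

\begin{proof}
Condition (A1) is clear. Since
\[(z-y)\big(F(z,\mu)-F(y,\nu)\big)\le-(1-\alpha)|z-y|^2+\alpha|z-y|\,\W_2(\mu,\nu)\,,\]
(A2) holds with $\rho=1-3\alpha/2$ and $\kappa=\alpha/2$. We have $\lambda=0$, so \textbf{(D)} holds, and $F(\cdot,\delta_0)=-V'$ with $V(x)=(1-\alpha)x^2/2+x^4/4$.

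Let $q>0$. The interval $(-2q,q)$ is attracted to $0$ by the flow of $-V'$, and $V(q)<V(-2q)$. By the Freidlin-Wentzell exit theorem \cite[Theorem 5.7.11]{DZ}, $\tilde X^\sigma$ leaves this interval through $q$ with probability tending to $1$, and $\frac{\sigma^2}2\log\tilde\tau_\sigma((-2q,q))\to V(q)$ in probability. The same limit therefore holds for the half-line $(-\infty,q)$. So \textbf{(K)} is satisfied with $\D_{i,\xi}=(-\infty,1-2\xi)$, $\D_{e,\xi}=(-\infty,1+2\xi)$ and $H=V(1)$.
\end{proof}

Thus the repulsion lowers the exponent from $3/4$ to $3/4-\alpha/2$, whatever the memory kernel.

\end{document}
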